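# Cloaking by anomalous localized resonance on axially symmetric domains and convexity of the meridian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cloaking by anomalous localized resonance (CALR) on a smooth, homogeneous, isotropic solid of revolution in three dimensions. We prove that such a solid is a $C^2$-limit of solids of revolution on which CALR occurs if and only if the curvature of its meridian vanishes somewhere. In particular, CALR does not occur on any round torus, where the dissipated power stays bounded for every source. It does occur on certain smooth domains diffeomorphic to a ball or to a solid torus. These domains cloak every dipole in an open region, with power growing almost like the inverse of the loss. We also find the exact mean decay rate of the axially symmetric plasmons of a torus, which accounts for the slow decay seen in numerical experiments.

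## 1. Introduction

This paper concerns the question behind the work of Fukushima and Kang [10] on the Neumann–Poincaré (NP) operator: does CALR take place on a torus, or on some other axially symmetric domain?

Let $\Omega\subset\mathbb R^3$ be a bounded domain with connected $C^\infty$ boundary $\Gamma$. For $0<\delta\le1$, let $\epsilon_\delta=-1+i\delta$ in $\Omega$ and $\epsilon_\delta=1$ outside. A *source* is a distribution $f$ with compact support in $\mathbb R^3\setminus\overline\Omega$. Its potential $v_\delta$ and the dissipated power $E_\delta$ are defined by
$$\nabla\cdot\epsilon_\delta\nabla v_\delta=f,\qquad v_\delta(\infty)=0,\qquad E_\delta=\delta\int_\Omega|\nabla v_\delta|^2. \tag{1.1}$$
Following [1], CALR occurs if $E_\delta\to\infty$ as $\delta\to0$ while $v_\delta$ stays bounded outside a fixed ball. The source, normalized to unit power, is then invisible from far away. We call $\Omega$ a *cloaking domain* if this happens for some source.

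Problem (1.1) is governed by the single layer potential and the NP operator,
$$\mathcal S[\phi](X)=-\int_\Gamma\frac{\phi(Y)\,d\sigma(Y)}{4\pi|X-Y|},\qquad \mathcal K^*[\phi](X)=\int_\Gamma\frac{(X-Y)\cdot n_X}{4\pi|X-Y|^3}\phi(Y)\,d\sigma(Y).$$
The operator $\mathcal K^*$ is compact and self-adjoint on $H^{-1/2}(\Gamma)$ with the inner product $-\langle\phi,\mathcal S\phi'\rangle$. The single layer potentials of its eigenfunctions are called plasmons.

In two dimensions CALR is known on annuli and ellipses [1, 3, 16, 19]. The three-dimensional constructions in [2, 18, 21] use anisotropic or variable coefficients, or material constants that are retuned as $\delta\to0$. For problem (1.1), Ando, Kang, Miyanishi and Nakazawa [4] excluded CALR on strictly convex domains; see also [15]. They found numerically that the axially symmetric plasmons of a torus decay unusually slowly. They asked for a rigorous explanation and raised the possibility of CALR on tori. As a first step, Fukushima and Kang [10] obtained the Weyl asymptotics of the corresponding eigenvalues.

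Let $\mathcal A$ be the class of domains as above that are invariant under rotation about the $x$-axis. They may meet the axis. We write points as $(x,y\cos\varphi,y\sin\varphi)$ with $y\ge0$, so that $\Gamma$ is generated by a curve $\gamma$ in the $(x,y)$ half-plane, the *meridian*. The principal curvatures are the curvature $\kappa_1$ of $\gamma$ and $\kappa_2=n_y/y$, both positive on a ball. Our main result is the following criterion.

**Theorem 1.1.** *Let $\Omega\in\mathcal A$ and $0\le\alpha<1$. Then $\Omega$ is a $C^{2,\alpha}$-limit of cloaking domains in $\mathcal A$ if and only if $\kappa_1$ has a zero.*

Thus what matters is the strict convexity of the meridian, rather than that of the solid. Theorem 1.1 follows at once from the next two theorems.

A zero of $\kappa_2$ is called a *crown*. The meridian is *nondegenerate* if the zeros of $\kappa_1$ are simple and none of them is a crown. A *zone* is the closure of a component of $\{\kappa_1\kappa_2<0\}\subset\gamma$. A zone is a *waist* if $\kappa_1$ vanishes at both of its ends. If $\kappa_1$ has no zero, which is a $C^2$-open condition, then $\gamma$ is nondegenerate and has no waist.

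**Theorem 1.2.** *Suppose that the meridian of $\Omega\in\mathcal A$ is nondegenerate and has no waist. Then $\ker\mathcal K^*$ is finite dimensional, and for each source one of the following holds as $\delta\to0$.*

*(a) $E_\delta$ is bounded.*

*(b) $\delta E_\delta$ has a positive limit, and $\delta v_\delta\to\mathcal S[\phi]$ locally uniformly off $\overline\Omega\cup\operatorname{supp}f$, where $0\ne\phi\in\ker\mathcal K^*$.*

*Hence CALR does not occur, even along a sequence of values of $\delta$. On every round torus, $\mathcal K^*$ is injective and (a) always holds.*

**Theorem 1.3.** *Suppose that $\kappa_1$ has a zero, and let $0\le\alpha<1$. Every $C^{2,\alpha}$-neighborhood of $\Omega\in\mathcal A$ contains a domain in $\mathcal A$ with the following properties.*

*(i) For every source, $v_\delta$ is bounded outside a ball, uniformly in $\delta$.*

*(ii) For every $\nu<1$ there is a nonempty open set $U_\nu$ in the exterior such that $\delta^\nu E_\delta\to\infty$ for every dipole $f=\mathbf a\cdot\nabla\delta_z$ with $z\in U_\nu$ and $\mathbf a\in\mathbb R^3\setminus\{0\}$.*

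Since $E_\delta=O(\delta^{-1})$ always, the range of $\nu$ is optimal. The topology cannot be strengthened to $C^3$. Indeed, the hypothesis of Theorem 1.2 is $C^3$-open, and a shallow dent at a crown of a torus creates zeros of $\kappa_1$ but no waist. The domains in Theorem 1.3 are finely tuned, and we do not claim that $\Omega$ itself cloaks.

On strictly convex domains, plasmons decay off the boundary faster than any power of their index [4]. Our last theorem shows that on a torus the axially symmetric ones decay like $j^{-1}$ in the mean.

**Theorem 1.4.** *Suppose that $\Omega\in\mathcal A$ does not meet the axis and has a nondegenerate meridian. Let $\phi_j$ be the orthonormal axially symmetric NP eigenfunctions with nonzero eigenvalues $\rho_j$, where $|\rho_1|\ge|\rho_2|\ge\cdots$. For every closed ball $B\subset\mathbb R^3\setminus\overline\Omega$,*
$$\sum_{j\ge n}\|\mathcal S[\phi_j]\|_{L^2(B)}^2\approx n^{-1}\qquad(n\to\infty).$$

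The proofs reduce the lossless problem to a second order differential operator on $\Gamma$ plus a bounded remainder. The characteristics are the asymptotic lines of $\Gamma$. Without a waist they all run to the crowns, and a positive commutator estimate applies. Here we borrow the use of escape functions for operators of order zero from the theory of internal waves [7, 8, 9, 11], and the use of bounded multipliers from [12].

A waist, in contrast, traps waves. We create infinitely many small waists and tune each of them to one angular mode. Tuning a meridian to a Fourier mode goes back to the non-rigid surfaces of Cohn-Vossen [6] and Reshetnyak [22]. In our setting the waists interact through a nonlocal operator. Moreover, the resonances must be exponentially sharp to produce (ii), while no mode may resonate so sharply as to destroy (i).

Section 2 contains the reduction and Section 3 the commutator estimate. Theorems 1.2, 1.3 and 1.4 are proved in Sections 4, 5 and 6. Appendix A shows that a kernel in a fixed mode can be removed by perturbation.

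We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\approx B$ if $A\lesssim B\lesssim A$. Unnumbered constants $c,C>0$ may change from line to line.

## 2. Reduction to a differential operator

### 2.1. The equation on the boundary

Let $\mathcal E_\pm u$ be the harmonic extensions of $u$ to $\Omega_-=\Omega$ and $\Omega_+=\mathbb R^3\setminus\overline\Omega$, the latter vanishing at infinity. Set
$$\Lambda_\pm u=\mp\partial_n\mathcal E_\pm u,\qquad \Lambda=\tfrac12(\Lambda_++\Lambda_-),\qquad P=\Lambda_+-\Lambda_- .$$
The operators $\Lambda_\pm$ are real, nonnegative, classical pseudodifferential operators with principal symbol $|\zeta|$. The operator $\Lambda_+$ is injective, and $\ker\Lambda_-$ consists of the constants. We use the Sobolev norms $\|u\|_\sigma=\|\Lambda^\sigma u\|_{L^2(\Gamma)}$ and write $\Psi^m$ for the operators of order $m$. The jump relations give
$$\mathcal S=-\tfrac12\Lambda^{-1}\ \text{ on }\Gamma,\qquad \mathcal K^*=\tfrac14P\Lambda^{-1}. \tag{2.1}$$

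Let $v^f$ be the decaying solution of $\Delta v^f=f$ in $\Omega_+$ that vanishes on $\Gamma$, and let $g=\partial_nv^f\in C^\infty(\Gamma)$. Then $v_\delta=v^f+\mathcal E_+u$ in $\Omega_+$, where $u=v_\delta|_\Gamma$ solves
$$(P+i\delta\Lambda_-)u=g. \tag{2.2}$$
This elliptic equation is uniquely solvable for every $g$. Green's formula gives $\langle g,w\rangle=-f(\overline{\mathcal E_+w})$, and
$$E_\delta=\delta\langle\Lambda_-u,u\rangle=\operatorname{Im}\langle g,u\rangle,\qquad \delta\|u\|_{1/2}^2\lesssim E_\delta+\delta\|u\|_{-2}^2. \tag{2.3}$$
We use (2.3) to define $E_\delta=E_\delta(g)$ for general $g$.

A function has *mode* $k$ if it is an axially symmetric function times $e_k=e^{ik\varphi}$. All the operators above preserve modes, and the modes $\pm k$ are equivalent by reflection. In a nonzero mode the last term of (2.3) can be omitted, and $\|u\|_{\sigma-t}\lesssim|k|^{-t}\|u\|_\sigma$ for $t\ge0$.

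Let $s$ be arclength on $\gamma$, and let $\zeta=(\xi,\eta)$ be dual to $(s,\varphi)$. The Cheng–Yau operator [5] of $\Gamma$ is
$$L=-y^{-1}\partial_s(y\kappa_2\partial_s)-\kappa_1y^{-2}\partial_\varphi^2.$$
It is symmetric and has smooth coefficients on all of $\Gamma$.

**Proposition 2.1.** *The operator $P$ has order $0$, with principal symbol*
$$p=(\kappa_2\xi^2+\kappa_1y^{-2}\eta^2)/|\zeta|^2 .$$
*Moreover, $H:=\Lambda P\Lambda=L+R$, where $R$ is real, symmetric and of order $0$.*

The formula for $p$ is equivalent to Miyanishi's formula for the symbol of $\mathcal K^*$ [20].

*Proof.* Let $t$ be the signed distance to $\Gamma$, positive outside. Then $\Delta=\partial_t^2+\mathsf h\partial_t+\Delta_t$, with $\mathsf h=\kappa_1+\kappa_2$ at $t=0$. By the factorization of [17], the full symbols of $\Lambda_-$ and $-\Lambda_+$ are the values at $t=0$ of the unique formal solutions $B\sim\sum_{j\le1}B_j$ of
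$$\partial_tB+B\circ B+\mathsf hB+\Delta_t=0$$
with $B_1=|\zeta|_t$ and $B_1=-|\zeta|_t$, respectively.

The involution $B_j(\zeta)\mapsto(-1)^jB_j(-\zeta)$ preserves composition and fixes differential operators. It therefore exchanges the two solutions. Consequently it fixes $P$, changes the sign of $\Lambda$, and fixes $H$.

The terms of degree one in the equation show that the even part of $B_0$ is $-\frac12(\mathsf h+\partial_t\log|\zeta|_t)$. Hence $p=\mathsf h+\partial_t\log|\zeta|_t$ at $t=0$, which is the stated formula.

It follows that $R\in\Psi^1$. Its symbol of degree one is odd in $\zeta$, since $R$ is fixed by the involution. It is also even, since $R$ is real and symmetric. So it vanishes. ∎

We identify nearby surfaces in $\mathcal A$ by parametrizing their meridians. The explicit kernels show that $\mathcal S$ and $\mathcal K^*$ depend smoothly on the parametrization as classical pseudodifferential operators. By (2.1), so do $\Lambda_\pm$ and $R$. In particular, each domain has a $C^\infty$-neighborhood on which, for some $N$, the derivative of $R$ in the direction $\dot\gamma$ satisfies
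$$\|\dot R\|_{L^2\to L^2}\lesssim\|\dot\gamma\|_{C^N}. \tag{2.4}$$

### 2.2. Locality in high modes

Let $d(X,X')$ be the distance between the projections of $X$ and $X'$ to the $(x,y)$ half-plane.

**Lemma 2.2.** *There is $c_*>0$ such that the following hold in every mode $k\ge1$. The constants are uniform in a $C^\infty$-neighborhood of $\Omega$.*

*(i) Let $X\in\overline{\Omega_\pm}$ be within distance $1$ of $\Gamma$, and let $k^{-1}\le t\le1$. If $v$ is harmonic in $D=\Omega_\pm\cap\{d(X,\cdot)<t\}$ and vanishes on $\Gamma\cap\partial D$, then*
$$|\nabla^jv(X)|\le C_jk^{j+2}e^{-ckt}\|v\|_{L^2(D)}.$$

*(ii) Let $\Phi$ and $\theta$ be real axially symmetric Lipschitz functions, with $\operatorname{Lip}\Phi\le c_*$. Then, on $L^2$,*
$$\|e^{k\Phi}Re^{-k\Phi}\|\lesssim k^{1/2},\qquad\|[R,\theta]\|\lesssim k^{-1/2}\operatorname{Lip}\theta.$$

*(iii) If $z\in\Omega_+$ is within distance $1$ of $\Gamma$, then*
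$$|\nabla\mathcal E_+\Lambda h(z)|\le C_zk^C\|e^{-c_*kd(z,\cdot)}h\|_0.$$

*Proof.* (i) We use an Agmon weight, $\psi=e^{ck(t-d(X,\cdot))_+}-1$. Then
$$k^2\int_Dy^{-2}|\psi v|^2\le\int_D|\nabla(\psi v)|^2=\int_D|\nabla\psi|^2|v|^2\le2c^2k^2\int_D(\psi^2+1)|v|^2.$$
For small $c$ this gives $\|\psi v\|\le\|v\|$. Now apply interior or boundary elliptic estimates on the ball of radius $1/(2k)$ about $X$.

(ii) Let $\theta_1,\theta_2$ be axially symmetric cutoffs whose supports are at distance $t\ge1/k$ and whose derivatives are polynomially bounded in $k$. By (i), $\theta_1\Lambda_\pm\theta_2$ has norm $O(k^{C_j}e^{-ckt})$ from $H^{1/2}$ to $H^j$ for every $j$. By duality and interpolation, the same holds from $H^{-j}$ to $H^j$. Inserting cutoffs between the factors, we get such a bound for $H$. It then holds for $R$, because $L$ is local.

Divide $\gamma$ into arcs of length $\approx1/k$, with indicator functions $1_i$ and mutual distances $d_{ij}$. Since $R$ is bounded,
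$$\|1_iR1_j\|\lesssim\min(1,k^Ce^{-ckd_{ij}})\le k^{1/2}e^{-c'kd_{ij}}.$$
The corresponding block of $[R,\theta]$ gains a factor $C(k^{-1}+d_{ij})\operatorname{Lip}\theta$. Schur's test gives both estimates if $c_*\le c'/2$.

(iii) Split $\Lambda1_ih$ by a cutoff placed halfway between the $i$-th arc and $z$. The far part is covered by the bound just proved. For the near part, apply (i) at $z$. Sum over $i$, decreasing $c_*$ if necessary. ∎

### 2.3. Traps

Let $J\subset\gamma$ be a closed arc that contains no crown and does not meet the axis. It is a graph $y=y(x)$, and we identify it with an interval. Put
$$q=(1+y'^2)^{1/2},\qquad V=-y''/y,\qquad\varsigma=\operatorname{sgn}\kappa_2 .$$
Then $\kappa_1\kappa_2=V/q^4$. Let $\iota F=qFe_k$, extended by zero outside $J$. A direct computation gives
$$L\iota F=\varsigma(yq^3)^{-1}\iota\big(-F''+k^2VF-q(q'/q^2)'F\big).$$
Therefore, in the interior of $J$,
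$$H\iota F=\varsigma(yq^3)^{-1}\iota T_kF,\qquad T_k=-\partial_x^2+k^2V+R_k. \tag{2.5}$$
Here $R_k$ is real and symmetric on $L^2(J,dx)$ and bounded uniformly in $k$. It satisfies (2.4) and Lemma 2.2(ii). We give $T_k$ Dirichlet boundary conditions and write $\|\cdot\|$ for the norm of $L^2(J,dx)$.

We call $J$ a *trap* if $V>0$ at both ends. For each trap we fix a compact interval $J^\circ\subset\operatorname{int}J$ whose interior contains $\{V\le0\}$. We also fix $\theta_J\in C_c^\infty(\operatorname{int}J)$ equal to $1$ near $J^\circ$.

**Lemma 2.3.** *For each trap there is $c_1>0$, uniform in a $C^\infty$-neighborhood of $\Omega$, with the following property. Let $k$ be large and $(T_k-\lambda)G=G_0$, where $|\lambda|\le1$ and $\operatorname{supp}G_0\subset J^\circ$. Put $h=\iota(\theta_JG)$ and $\mathsf A=\|G\|+\|G_0\|$. Then*
$$\|h\|_2\lesssim k^2\mathsf A,\qquad\|Hh-\varsigma(yq^3)^{-1}\iota(\theta_JT_kG)\|_0\lesssim e^{-c_1k}\mathsf A.$$

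*Proof.* The first bound follows from the equation. For the second, let $\Phi=c\operatorname{dist}(x,J^\circ)$, where $c\le c_*$ and $2c^2\le V$ outside $J^\circ$. Put $\tilde G=e^{k\Phi}G$. Pairing the equation with $e^{2k\Phi}G$ gives
$$\|\tilde G'\|^2+k^2\int_J(V-\Phi'^2)|\tilde G|^2\le Ck^{1/2}\|\tilde G\|^2+\mathsf A^2.$$
Hence $\|\tilde G'\|+k\|\tilde G\|\lesssim k\mathsf A$. On $J$, the difference to be estimated is a bounded multiple of
$$-2\theta_J'G'-\theta_J''G+(1-\theta_J)R_kG-R_k(1-\theta_J)G.$$
Off $J$ it equals $Rh$. Each term is exponentially small by the bound on $\tilde G$ and Lemma 2.2(ii). ∎

## 3. A commutator estimate

We call $\Omega\in\mathcal A$ *admissible* if there are finitely many disjoint traps, possibly none, outside which $\gamma$ is nondegenerate and has no waist. This condition is $C^\infty$-open. Any nondegenerate meridian satisfies it, with the slightly enlarged waists as traps. In this section $\Omega$ is admissible, and $H_p$ denotes the Hamilton field of $p$.

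**Lemma 3.1.** *There is $\beta\in C^\infty(\gamma)$, zero near the axis and nonzero at the crowns, such that $a=\beta(s)\xi$ satisfies $H_pa>0$ on $\{p=0\}$ outside the traps.*

*Proof.* Outside the traps, $\{p=0\}$ lies over finitely many disjoint zones, so it suffices to treat one zone $[s_0,s_1]$. Let $A=|\kappa_2|$ and $B=|\kappa_1|/y^2$, and let $\varsigma$ be the sign of $\kappa_2$ inside the zone. On $\{p=0\}$ we may normalize $(\xi^2,\eta^2)=(B,A)$. Then
$$|\zeta|^2H_pa=2\varsigma A^{3/2}B^{1/2}\big(\beta\sqrt{B/A}\big)'.$$
Let $\mathsf e_i=1$ if $s_i$ is a crown and $\mathsf e_i=0$ otherwise. Since the zone is not a waist, $\mathsf e_0$ and $\mathsf e_1$ are not both zero. Define $\beta$ by
$$\varsigma\beta\sqrt{B/A}=\mathsf e_1\sqrt{\frac{s-s_0}{s_1-s}}-\mathsf e_0\sqrt{\frac{s_1-s}{s-s_0}}.$$
At each end exactly one of $A$ and $B$ vanishes, and its zero is simple. So $\beta$ is smooth on $[s_0,s_1]$ and nonzero at the ends, and $H_pa$ is positive up to the ends. ∎

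Fix a real smooth function $\chi$ on $\gamma$, supported in the union of the intervals $J^\circ$ and nonzero wherever $V\le0$ in a trap.

**Proposition 3.2.** *Let $\sigma\ge0$ and $W_\varepsilon=\Lambda^\sigma(1+\varepsilon\Lambda)^{-\sigma-3/4}$ for $0<\varepsilon\le1$. There are $Q_\varepsilon\in\Psi^0$, forming a bounded family in $\Psi^{2\sigma+1}$, such that for $u\in L^2(\Gamma)$*
$$\|W_\varepsilon u\|_0^2\le\operatorname{Re}\langle Pu,Q_\varepsilon u\rangle+C\|W_\varepsilon\chi\partial_\varphi\Lambda^{-1}u\|_{1/4}^2+C\|u\|_{-2}^2. \tag{3.1}$$
*The bounds are uniform in $\varepsilon$ and in a $C^\infty$-neighborhood of $\Omega$.*

*Proof.* Put $\mathfrak z=\chi\eta/|\zeta|$. Over a trap, $p=0$ forces $V\le0$ and $\eta\ne0$, and hence $\mathfrak z\ne0$. By Lemma 3.1 and compactness,
$$H_pa+C(p^2+\mathfrak z^2)\ge c,\qquad\varrho:=(a^2+\eta^2+p^2|\zeta|^2)^{1/2}\approx|\zeta|.$$
The second relation holds because $p=\eta=0$ only over crowns. Both persist under small perturbations in $\mathcal A$.

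Let $\Theta(t)=\int_0^t\tau^{2\sigma}(1+\varepsilon\tau)^{-2\sigma-3/2}d\tau$. It is bounded for fixed $\varepsilon$. For $t\gtrsim1$ we have $\Theta'\lesssim\Theta/t\lesssim t^{1/2}\Theta'$, uniformly in $\varepsilon$. Put $\mathfrak f=a\Theta(\varrho)/\varrho$ for $|\zeta|\ge1$. Since $H_p\eta=H_pp=0$, we have, modulo multiples of $p$,
$$H_p\mathfrak f=\Big[\Theta'(\varrho)\frac{a^2}{\varrho^2}+\frac{\Theta(\varrho)}{\varrho}\Big(1-\frac{a^2}{\varrho^2}\Big)\Big]H_pa .$$
So there is a real symbol $\mathfrak r$ of size $\Theta(\varrho)/\varrho$ such that
$$H_p\mathfrak f+p\mathfrak r+C\mathfrak z^2|\zeta|^{1/2}\Theta'(|\zeta|)-c\,\Theta'(|\zeta|)\ge0.$$
All four terms satisfy symbol estimates with the weight $|\zeta|^{1/2}\Theta'(|\zeta|)$, uniformly in $\varepsilon$. With a symmetric quantization, their sum is the leading symbol of
$$i[P,\operatorname{Op}\mathfrak f]+(\operatorname{Op}\mathfrak r)P+CZ^*Z-cW_\varepsilon^2,\qquad Z=\Lambda^{1/4}W_\varepsilon\chi\partial_\varphi\Lambda^{-1}.$$

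Multiplying on both sides by $(\Lambda^{1/4}W_\varepsilon)^{-1}$ gives a bounded family in $\Psi^0$. The sharp Gårding inequality [14, Theorem 18.1.14] therefore bounds the real part of the original quadratic form below by $-C\|W_\varepsilon u\|_{-1/4}^2$. By interpolation, this error is absorbed at the cost of $C\|u\|_{-2}^2$. We obtain (3.1), with $Q_\varepsilon$ a linear combination of $\operatorname{Op}\mathfrak f$ and $\operatorname{Op}\mathfrak r$. ∎

**Proposition 3.3.** *Let $\mathcal X$ be the space of smooth functions of one fixed mode. If there are no traps, we also allow $\mathcal X=C^\infty(\Gamma)$. Then $\mathcal N=\mathcal X\cap\ker P$ is finite dimensional and contains every solution of $Pu=0$ in the $L^2$-closure of $\mathcal X$. For $\sigma\ge0$,*
$$\|u\|_\sigma\lesssim\|Pu\|_{\sigma+1}+\|u\|_{-2}\qquad(u\in\mathcal X), \tag{3.2}$$
*uniformly for nearby domains. If $g\in\mathcal X$ is orthogonal to $\mathcal N$, the solution of (2.2) satisfies*
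$$\|u\|_{-3/4}\lesssim\|g\|_{3/4}\qquad\text{uniformly in }\delta. \tag{3.3}$$

*Proof.* The term containing $\chi$ in (3.1) can be dropped. Without traps it is zero. In a fixed mode it is at most $C\|W_\varepsilon u\|_{-3/4}^2$ and is absorbed. Letting $\varepsilon\to0$ gives all the assertions except (3.3).

Suppose that (3.3) fails. Then there are solutions with $\|u_j\|_{-3/4}=1$, $\|g_j\|_{3/4}\to0$ and $g_j\perp\mathcal N$. Necessarily $\delta_j\to0$. By (2.3), $\delta_j\|u_j\|_{1/2}^2\to0$. Hence, for every $Q\in\Psi^0$,
$$\langle Pu_j,Qu_j\rangle=\langle g_j-i\delta_j\Lambda_-u_j,Qu_j\rangle\to0.$$
A subsequence converges to some $u$, weakly in $H^{-3/4}$ and strongly in $H^{-2}$. Estimate (3.1) with $\sigma=0$ and $\varepsilon=1$ shows that $u\ne0$. For general $\sigma$ and $\varepsilon$ it gives $\|W_\varepsilon u\|_0\le C_\sigma\|u\|_{-2}$. Thus $u$ is smooth and belongs to $\mathcal N$.

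Pairing (2.2) with $u$ now gives $\langle\Lambda_-u_j,u\rangle=0$. In the limit, $\langle\Lambda_+u,u\rangle=\langle\Lambda_-u,u\rangle=0$. This contradicts $u\ne0$. ∎

Since $\Lambda_-=\Lambda_+$ is positive definite on $\mathcal N$, each $g$ has a unique decomposition
$$g=\Lambda_-w+g^\perp,\qquad w\in\mathcal N,\quad g^\perp\perp\mathcal N. \tag{3.4}$$

## 4. Proof of Theorem 1.2

### 4.1. The alternative

We apply Proposition 3.3 with $\mathcal X=C^\infty(\Gamma)$. By (2.1), $\mathcal S$ maps $\ker\mathcal K^*$ bijectively onto $\mathcal N$. By (3.3) and (3.4), $u=w/(i\delta)+O(1)$ in $H^{-3/4}$. Hence
$$E_\delta=\delta^{-1}\langle\Lambda_-w,w\rangle+O(1).$$
If $w=0$ we have (a), and otherwise (b). In case (b) the limit $-i\mathcal E_+w$ of $\delta v_\delta$ vanishes on no open set, so $v_\delta$ is not uniformly bounded outside any ball.

### 4.2. Round tori

It remains to prove that $\mathcal N=0$ when $\gamma$ is a circle. A circle is also a geodesic circle $\{\tau=\tau_0\}$ for the hyperbolic metric $(dx^2+dy^2)/y^2$. In the corresponding polar coordinates $(\tau,\vartheta)$ we have $y\sinh\tau=\mathrm{const}/(\coth\tau-\cos\vartheta)$. Harmonic functions of mode $k$ have the classical toroidal expansion
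$$(y\sinh\tau)^{-1/2}\sum_nZ_n(\tau)e^{in\vartheta}e_k,\qquad Z_n''=\mathcal V_nZ_n,\qquad\mathcal V_n=k^2+\frac{n^2-1/4}{\sinh^2\tau}.$$
For $\mathcal E_-u$, the coefficient $Z_n$ is a multiple of the solution $Z_n^-\sim\tau^{|n|+1/2}$. For $\mathcal E_+u$, it is a multiple of the solution $Z_n^+$ that is bounded at infinity. Put $D_n=(\log|Z_n^-Z_n^+|)'(\tau_0)$. The WKB expansion gives $D_n=\coth\tau_0+O(1/|n|)$.

For $n\ne0$, the potential $\mathcal V_n$ is positive and strictly decreasing. So $Z'^2-\mathcal V_nZ^2$ is strictly increasing for each real solution $Z\ne0$. It tends to zero as $\tau\to0$ for $Z_n^-$, and as $\tau\to\infty$ for $Z_n^+$. Therefore
$$(Z_n^-)'/Z_n^->\sqrt{\mathcal V_n}>|(Z_n^+)'/Z_n^+|,$$
and $D_n>0$.

Let $u\in\mathcal N$ have mode $k$, and put $u_n=Z_n(\tau_0)$ and $w_n=D_nu_n$. The equation $Pu=0$ reads
$$w_{n+1}+w_{n-1}=2w_n\coth\tau_0-2u_n/\sinh^2\tau_0. \tag{4.1}$$
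For $n\ne0$, the right side equals $(2\tanh\tau_0+O(1/|n|))w_n$. Since $\tanh\tau_0<1$, the limiting transfer matrix is conjugate to a rotation. In a suitable norm, the inverse transfer matrices thus have norm at most $1+C/|n|$. A solution that decays faster than every power must then vanish for large $|n|$.

This applies here because $u$ is smooth. Running (4.1) backwards gives $w_n=0$ for all $n$, and then $u_n=0$ for all $n$. ∎

## 5. Proof of Theorem 1.3

### 5.1. Spectral gaps and the far field

**Proposition 5.1.** *For every admissible domain there are $c_2\in(0,c_1/2]$, an integer $k_0$ and a $C^\infty$-neighborhood in which the following holds. Suppose that $k\ge k_0$ and*
$$\operatorname{dist}(0,\operatorname{spec}T_k)\ge e^{-c_2k} \tag{5.1}$$
*for every trap. Then the solutions of (2.2) in mode $k$ satisfy $\|u\|_{-3/4}\lesssim e^k\|g\|_{3/4}$, uniformly in $k$ and $\delta$.*

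*Proof.* Take $c_2=\min(c_1/2,1/4)$. Expand $\|g\|_0^2$ using (2.2). Since $[P,\Lambda_-]$ is bounded, (2.3) gives
$$\|Pu\|_0^2\le\|g\|_0^2+C\delta\|u\|_0^2\lesssim\|g\|_0^2+E_\delta.$$

On a trap $J$, write $\Lambda^{-1}u=\iota F$. Apply Lemma 2.3 with $G_0=1_{J^\circ}F$ and $G=T_k^{-1}G_0$. We get
$$\langle Pu,\Lambda h\rangle=\langle\Lambda^{-1}u,Hh\rangle=2\pi\varsigma\|G_0\|^2+O\big(e^{-c_1k/2}\|G_0\|\|u\|_{-1}\big).$$
Hence $\|\chi\Lambda^{-1}u\|_0\lesssim k^2e^{c_2k}\|Pu\|_0+e^{-c_1k/2}\|u\|_{-1}$.

Insert this into (3.1) with $\sigma=0$ and $\varepsilon=1$. Both $E_\delta$ and $|\langle Pu,Q_1u\rangle|$ are $\lesssim\|g\|_{3/4}\|u\|_{-3/4}$. For large $k$, the terms in $\|u\|_{-1}$ and $\|u\|_{-2}$ are absorbed. This leaves
$$\|u\|_{-3/4}^2\lesssim k^6e^{2c_2k}\big(\|g\|_{3/4}^2+\|g\|_{3/4}\|u\|_{-3/4}\big),$$
which implies the claim. ∎

**Corollary 5.2.** *If (5.1) holds for all traps and all $k\ge k_0$, and $P$ is injective in the modes $|k|<k_0$, then Theorem 1.3(i) holds.*

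*Proof.* By Propositions 3.3 and 5.1, the modes of $u$ satisfy $\|u_k\|_{-3/4}\lesssim e^{|k|}$. For large $|X|$, the kernel $|X-Y|^{-1}$ and its $Y$-derivatives extend boundedly and holomorphically in the rotation angle of $Y$ to $|\operatorname{Im}\varphi|\le2$. Since $\mathcal E_+=-2\mathcal S\Lambda$, it follows that $|\mathcal E_+u_k(X)|\lesssim e^{-2|k|}\|u_k\|_{-3/4}$. Sum over $k$. ∎

The low modes are handled by the next proposition, which is proved in Appendix A.

**Proposition 5.3.** *Let $\Omega$ be admissible, $k\in\mathbb Z$, and let $O\subset\gamma$ be an open arc away from the axis. Injectivity of $P$ in mode $k$ is a $C^\infty$-open condition. It can be achieved by arbitrarily $C^\infty$-small perturbations of $\gamma$ supported in $O$.*

### 5.2. The reference domain

We repeatedly *prescribe* a small change of $V$ near an arc $J$. This means that we solve $y''+Vy=0$ with unchanged Cauchy data at the left end of $J$, and join the new graph to the old meridian by a fixed cutoff just outside $J$.

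*Step 1: a straight segment.* Near a zero of $\kappa_1$, the meridian is the graph over its tangent line of a function that is $O(t^3)$. Cutting this function off for $|t|\lesssim t_0$ changes it by $O(t_0^{1-\alpha})$ in $C^{2,\alpha}$. So we may assume that $\gamma$ contains a straight segment. All later perturbations are as small as we please in $C^\infty$.

After one such perturbation and a translation along the axis, a piece of the segment is a graph over a neighborhood of $x=0$, lies away from the axis, and has nonzero slope. Fix a $C^\infty$-neighborhood of this domain on which $c_*$, $N$ and a bound $\|R_k\|\le C_0$ for arcs in this piece are uniform. We stay in that neighborhood.

Let $J_0=[-\ell,\ell]$. We take $\ell$ so small that $\ell^{-2}\ge8(C_0+2)$ and the line containing the segment meets the axis at a point with $|x|>10\ell$.

*Step 2: the wells.* Put
$$x_m=1/m,\qquad d_m=1/(4m^2),\qquad I_m=[x_m-d_m,x_m+d_m],\qquad\omega_m=e^{-\sqrt m}.$$
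For a large $m_1$, choose a partition of unity $\{\psi_m\}_{m\ge m_1}$ on $(0,\infty)$ with $\psi_m=1$ on $I_m$ and $|\psi_m^{(j)}|\le C_jm^{2j}$. We require that only $\psi_m$ and $\psi_{m+1}$ be nonzero between $I_{m+1}$ and $I_m$, and that $\psi_{m_1}=1$ to the right of $I_{m_1}$. Define
$$V_0(x)=\sum_{m\ge m_1}\psi_m(x)\,\omega_m^2(x-x_m)^2\qquad(x>0).$$
Extend $V_0$ by zero on $[-\ell/2,0]$, and smoothly by a small positive function for $x<-\ell/2$. Then $V_0$ is nonnegative and $C^\infty$-small, and we may assume $V_0<c_*^2/4$. Prescribe $V=V_0$ near $J_0$. This makes $J_0$ a trap.

*Step 3: the other waists.* By transversality, a perturbation outside $J_0$ makes the rest of $\gamma$ nondegenerate. Enclose the waists outside $J_0$ in traps $J_1,\dots,J_r$. The domain is now admissible.

On $J_1,\dots,J_r$, prescribe $V+t$ in place of $V$, where $t$ is a small constant. By (2.4), the eigenvalues of $T_k$ move with speed $k^2+O(1)$. Only $O(k)$ of them are ever below $1$. So the set of $t$ for which $T_k$ has an eigenvalue in $[-2/k,2/k]$ has measure $O(k^{-2})$. By the Borel–Cantelli lemma, we can fix $t$ so that this happens for only finitely many $k$.

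From now on $\gamma$ is not changed near $J_1,\dots,J_r$. The principal symbol of $R$ is locally determined, so there $R$ changes only by a small element of $\Psi^{-1}$. Hence $\operatorname{dist}(0,\operatorname{spec}T_k)\ge1/k$ persists on these traps for all $k$ beyond a fixed bound.

*Step 4: low modes.* Take $c_2$, $k_0$ and the neighborhood from Proposition 5.1. Enlarge $k_0$ so that Step 3 gives (5.1) on $J_1,\dots,J_r$ for $k\ge k_0$. By Proposition 5.3, a perturbation away from the traps makes $P$ injective in the modes $|k|<k_0$. The result is our reference domain.

### 5.3. Localization in the wells

There is an absolute constant $c_0>0$ such that
$$\int_{-1}^1(|G'|^2+\mu^2x^2|G|^2)\ge c_0\mu\int_{-1}^1|G|^2\qquad(\mu\ge1,\ G\in H^1(-1,1)). \tag{5.2}$$
Fix an integer $M\ge\max(4,8/c_0)$. Let $\chi_m$ be the rescaling to $I_m$ of a fixed cutoff, with $0\le\chi_m\le1$ and $\chi_m=1$ for $|x-x_m|\le d_m/2$. On $J_0$ we prescribe
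$$V_b=V_0-\sum_{m\ge m_0}b_m\chi_m,\qquad0\le b_m\le2\omega_mM^{-m}. \tag{5.3}$$

These domains are smooth, and they tend to the reference domain in $C^\infty$ as $m_0\to\infty$, uniformly in $b$. We take $m_0$ sufficiently large throughout. The constants below do not depend on it. From now on $T_k$ refers to $J_0$. By (2.4),
$$\partial T_k/\partial b_l=-k^2\chi_l+O(l^{2N})\quad\text{in operator norm}. \tag{5.4}$$
The *mass* of $F$ on a set is the integral of $|F|^2$ over it.

**Lemma 5.4.** *We have $T_k\ge1$ for $k\le2M^{m_0-1}$. Next let $n\ge m_0$ and $2M^{n-1}<k\le2M^n$. In (i) and (ii), $F$ is any normalized eigenfunction of $T_k$ with eigenvalue $|\lambda|\le C_0+1$.*

*(i) The mass of $F$ outside $\bigcup_{m=m_0}^n\{\chi_m=1\}$ is at most $k^{-1/3}$.*

*(ii) Suppose that*
$$\operatorname{dist}(kb_l/\omega_l,\,2\mathbb Z+1)\ge l^{-2}\qquad(m_0\le l<n). \tag{5.5}$$
*Then the mass of $F$ outside $\{\chi_n=1\}$ is at most $k^{-1/3}$, and $\operatorname{dist}(kb_n/\omega_n,2\mathbb Z+1)\le k^{-1/2}$. The eigenvalue $\lambda$ is simple and is the only one in $[-C_0-1,C_0+1]$.*

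*(iii) If $b_n=\omega_n/k$, then $T_k$ has an eigenvalue of modulus at most $C_0+1/2$.*

*Proof.* Let $k\le2M^n$ and $m>n$. If $k\omega_md_m^2\ge1$, then $k^2b_m\le4k\omega_m/M$, and (5.2) gives
$$k^2b_m\int_{I_m}|G|^2\le\tfrac12\int_{I_m}(|G'|^2+k^2V_0|G|^2).$$
If $k\omega_md_m^2<1$, then $k^2b_m\le2M^{-m}\omega_m^{-1}d_m^{-4}\le1$. For $m\le n$, we have $V_b\ge V_0/2$ on the part of $I_m$ where $|x-x_m|\ge d_m/8$.

These bounds, the Poincaré inequality and the choice of $\ell$ give
$$\langle(T_k-C_0-1)G,G\rangle\ge\|G\|^2+\tfrac14\int_{J_0}(|G'|^2+k^2V_0|G|^2) \tag{5.6}$$
for all $G\in H_0^1(J_0)$ that vanish where $|x-x_m|\le d_m/8$, $m_0\le m\le n$. The case $n=m_0-1$ proves the first assertion.

Now let $2M^{n-1}<k\le2M^n$, and write $k^{o(1)}$ for quantities bounded by $Ce^{C\sqrt n}$. For a real cutoff $\theta$,
$$\langle(T_k-\lambda)\theta F,\theta F\rangle=\|\theta'F\|^2+\operatorname{Re}\langle[R_k,\theta]F,\theta F\rangle. \tag{5.7}$$

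First let $\theta$ vanish for $|x-x_m|\le d_m/8$ and equal $1$ outside the intervals $|x-x_m|\le d_m/4$, for $m_0\le m\le n$. By (5.6) and (5.7), on the sets $d_m/4\le|x-x_m|\le d_m/2$ the $L^2$ norm of $F$ is at most $k^{-1+o(1)}$ and that of $F'$ is at most $k^{o(1)}$.

Next take $\theta=1-\sum_{m=m_0}^n\theta_m$, where $\theta_m=1$ for $|x-x_m|\le d_m/4$ and $\theta_m=0$ for $|x-x_m|\ge d_m/2$. By the preceding bound and Lemma 2.2(ii), the right side of (5.7) is at most $k^{-1/2+o(1)}$. Hence $\|\theta F\|^2\le k^{-1/2+o(1)}$, which proves (i).

The harmonic oscillator $A_m=-\partial_x^2+k^2\omega_m^2(x-x_m)^2-k^2b_m$ on $\mathbb R$ has the simple eigenvalues $k\omega_m(2j+1-kb_m/\omega_m)$, $j\ge0$. Also,
$$\|A_m\theta_mF\|=\|\theta_m(\lambda-R_k)F-2\theta_m'F'-\theta_m''F\|\le k^{o(1)}.$$
Under (5.5), this gives $\|\theta_lF\|\le k^{-1+o(1)}$ for $l<n$. Thus $\|F-\theta_nF\|\le k^{-1/4+o(1)}$. It follows that $A_n$ has an eigenvalue of modulus at most $k^{o(1)}$, and that $F$ is within $o(1)$ of its one-dimensional eigenspace. Two orthogonal unit vectors cannot both have this property. This proves (ii).

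For (iii), use $\theta_ne^{-k\omega_n(x-x_n)^2/2}$ as an approximate eigenfunction and recall that $\|R_k\|\le C_0$. ∎

### 5.4. Choice of the depths

**Proposition 5.5.** *Let $c_3=c_2/(2M)$. There are a sequence $b$ as in (5.3) and integers $k_m\in[M^m,2M^m]$, $m\ge m_0$, such that:*

*(a) the bound (5.1) holds on $J_0$ for all $k\ge1$;*

*(b) $T_{k_m}$ has an eigenvalue $\lambda_m$ with $|\lambda_m|\le e^{-c_3k_m}$, whose normalized eigenfunction has mass at least $1/2$ in $I_m$.*

*Proof.* We move $b$ continuously, starting from $b=0$, and measure lengths in the norm $|b|_N=\sum l^{2N}|b_l|$. At each moment only finitely many $b_m$ are nonzero. Once an index $m$ has been *tuned* as described below, we maintain two conditions:

- (5.5) holds for $(k,n)=(k_m,m)$;
- $T_{k_m}$ has an eigenvalue $\lambda_m\in[-1,1]$.

By Lemma 5.4(ii) and (5.4), $\lambda_m$ is then simple, and
$$|\partial\lambda_m/\partial b_l+k_m^2\delta_{lm}|\le k_m^{7/4}l^{2N}. \tag{5.8}$$

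*Moves.* A move is specified by a finite set $D$ of indices. We set $\dot b_l=1$ for $l\in D$. For tuned $m\notin D$, we determine $\dot b_m$ by the equations $\dot\lambda_m=0$. All other depths stay zero. Since $\sum_{m\ge m_0}m^{2N}M^{-m/4}\le1/2$, (5.8) shows that this linear system is uniquely solvable, with
$$|\dot b|_N\le2\sum_{l\in D}l^{2N},\qquad|\dot b_m|\le k_m^{-1/4}|\dot b|_N\quad(m\notin D). \tag{5.9}$$
The resulting differential equation can be solved as long as the two conditions and (5.3) hold. We check below that they persist.

Put
$$n_j=\lceil c_2M^{j-1}/\log M\rceil,\qquad t_j=\omega_{n_j}^{1/2}M^{-n_j}\qquad(j\ge m_0).$$
For large $m_0$ we have $n_j>j$ and $n_{j+1}\ge2n_j$. Stage $n=m_0,m_0+1,\dots$ consists of move A, followed by move B if $n=n_j$ for some $j$.

*Move A tunes the index $n$.* For $l<n$ we have $b_l/\omega_l\approx M^{-l}$. So at most $Cl^{-2}M^n$ integers $k\in[M^n,2M^n]$ satisfy $\operatorname{dist}(kb_l/\omega_l,2\mathbb Z+1)\le2l^{-2}$. Since $C\sum_{l\ge m_0}l^{-2}<1$, we can choose $k_n$ outside all these sets.

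Run the move $D=\{n\}$. When $b_n=\omega_n/k_n$, Lemma 5.4(iii) provides an eigenvalue with $|\lambda_n|\le C_0+1/2$. While $|\lambda_n|\le C_0+1$, (5.8) and (5.9) give $\dot\lambda_n\le-k_n^2/2$. Hence $\lambda_n=0$ at some $b_n=\omega_n/k_n+O(k_n^{-2})$, and we stop there. The length of this move is at most $4n^{2N}\omega_nM^{-n}$.

*Move B opens gaps for the modes $2M^{j-1}<k\le2M^j$.* Run the move $D=\{m_0,\dots,j\}$ for a time at most $t_j$. Here $|\dot b|_N\le2j^{2N+1}$. For these $k$, Lemma 5.4(i) and (5.4) show that every normalized eigenfunction with eigenvalue in $[-1,1]$ satisfies $\langle\dot T_kF,F\rangle\le-k^2/2$. So each ordered eigenvalue decreases with speed at least $k^2/2$ while it lies in $[-1,1]$. It spends time at most $4t_jn_j^{-3}$ within distance $k^2t_jn_j^{-3}$ of zero.

For each $k$, only $O(k)$ ordered eigenvalues are ever below $1$. The total over these modes is $O(M^{2j})=O(n_j^2)$. We can therefore stop at a time when
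$$\operatorname{dist}(0,\operatorname{spec}T_k)\ge k^2t_jn_j^{-3}\qquad(2M^{j-1}<k\le2M^j). \tag{5.10}$$

*Persistence of the conditions.* After it is tuned, $\lambda_m$ changes only during the moves B with $j\ge m$. Hence at all later times
$$|\lambda_m|\le Ck_m^2\sum_{j\ge m}j^{2N+1}t_j\le M^{-n_m}\le e^{-c_3k_m}.$$

The total length of all moves from stage $m$ on is at most $M^{-m}$. Let $l<m$. During those of these moves for which $l\notin D$, the depth $b_l$ changes by at most $M^{-l/4}M^{-m}$ in total, by (5.9). During those for which $l\in D$, it changes by at most
$$\sum_{j\ge l,\ n_j\ge m}t_j\le2\omega_{n_l}^{1/2}M^{-m}.$$
So $k_mb_l/\omega_l$ changes by at most $2\omega_l^{-1}(M^{-l/4}+2\omega_{n_l}^{1/2})<l^{-2}/2$. Thus (5.5) persists with a margin. By Lemma 5.4(ii) and continuity, $k_mb_m/\omega_m$ stays within $k_m^{-1/2}$ of $1$. This preserves (5.3), so all the stages can be carried out.

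*The limit.* The depths converge in $|\cdot|_N$. By (5.4), the eigenvalues of each $T_k$ converge. Lemma 5.4(ii), applied to the limit, gives (b).

After the move B at stage $n_j$, the remaining length is $O(n_j^{2N}\omega_{n_j}M^{-n_j})=o(t_jn_j^{-3})$. By (5.4), at least half of the gap (5.10) survives. That half exceeds $M^{-3n_j/2}\ge e^{-2c_2M^{j-1}}\ge e^{-c_2k}$. The modes $k\le2M^{m_0-1}$ are covered by Lemma 5.4. This proves (a). ∎

We fix the domain given by Proposition 5.5. It satisfies Theorem 1.3(i) by Corollary 5.2.

### 5.5. Blow-up of the power

Fix $x_*\in(-\ell/4,0)$, and let $\mathcal C\subset\Gamma$ be the circle over the point $x_*$ of $J_0$. Let $k=k_m$ with $m$ large, and let $F$ be the real normalized eigenfunction in Proposition 5.5(b). Unnumbered constants in this subsection may depend on $x_*$, but not on $m$.

*Step 1: exact solutions on a cone.* Since $V_b=0$ on $[-\ell/2,0]$, the surface is a circular cone near $\mathcal C$. Use spherical coordinates $(r,\vartheta,\varphi)$ about its vertex, with $\Omega$ locally given by $\vartheta<\vartheta_0$. Put $Y=\tan(\vartheta/2)/\tan(\vartheta_0/2)$. The functions
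$$Y^{\pm k}e_k,\qquad r^{-1}Y^{\pm k}e_k,\qquad r(k\pm\cos\vartheta)Y^{\pm k}e_k \tag{5.11}$$
are harmonic. We use the upper sign inside and the lower sign outside.

Let $F_*$ be the affine function tangent to $F$ at $x_*$, and put $\mathsf D=|F(x_*)|+|F'(x_*)|$. Let $\theta_*\in C_c^\infty(-\ell/2,0)$ equal $1$ near $x_*$, and set $h_*=\iota(\theta_*F_*)$. Near $\mathcal C$ we have $h_*=(A+Br)e_k$, with real $A,B=O(\mathsf D)$.

Compare $\mathcal E_\pm h_*$ with the combinations of the first and third functions in (5.11) that have the same trace. The differences are polynomially bounded and vanish on $\Gamma$ near $\mathcal C$, so Lemma 2.2(i) applies. Then repeat the comparison for $\Lambda h_*$, using the first two functions. In a fixed neighborhood of $\mathcal C$ we obtain, with derivatives,
$$\mathcal E_\pm\Lambda h_*=\frac{k}{\sin\vartheta_0}\Big(\frac Ar+\mu_kB\Big)Y^{\mp k}e_k+O(\mathsf De^{-ck}),\qquad\mu_k=1-\frac{\sin^2\vartheta_0}{k^2-\cos^2\vartheta_0}. \tag{5.12}$$

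The two main terms have opposite normal derivatives. So $P\Lambda h_*=O(\mathsf De^{-ck})$ near $\mathcal C$, and by Lemma 2.2(i) the same holds for $Hh_*$. By (2.5), $R_k(\theta_*F_*)=O(\mathsf De^{-ck})$ near $x_*$.

*Step 2: $F$ is nearly affine, and not too small, near $x_*$.* Let $\tau=c_*k$ and $\|G\|_*=\|e^{-\tau|x-x_*|}G\|$. The function $G=F-F_*$ vanishes at $x_*$ together with its derivative. Young's inequality gives $\tau^2\|G\|_*\le\tau\|G'\|_*\le\|G''\|_*$. Moreover,
$$G''=(k^2V_b+R_k-\lambda_m)G+(k^2V_b+R_k-\lambda_m)F_*.$$
Since $|V_b|\le c_*^2/4$, Lemma 2.2(ii) bounds the first term by $\frac12\tau^2\|G\|_*$ in the weighted norm. The second term is $O(\mathsf De^{-ck})$ in that norm. This follows from Step 1, Lemma 2.2(ii), the bound on $\lambda_m$, and the vanishing of $V_b$ near $x_*$. Hence
$$\|G\|_*+\|G'\|_*\lesssim\mathsf De^{-ck}. \tag{5.13}$$
In particular, $\|F\|_*\lesssim\mathsf D$. For large $m$, at least half of the mass of $F$ lies in $[0,|x_*|]$. Therefore
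$$\mathsf D\gtrsim e^{-2c_*|x_*|k}. \tag{5.14}$$

*Step 3: the value and the slope of $F_*$ are comparable.* Let $J^-=[-\ell,x_*]$. We claim that
$$\|R_kF\|_{L^2(J^-)}\le C_0\|F\|_{L^2(J^-)}+o(\mathsf D).$$
Indeed, the restriction of $F_*$ to $[x_*,x_*+k^{-1/2}]$ has norm $o(\mathsf D)$. By (5.13), the rest of $1_{\{x>x_*\}}F$ has weighted norm $o(k^{-1/2}\mathsf D)$. To this rest we apply Lemma 2.2(ii) with $\Phi=-c_*(x-x_*)_+$.

Multiply the eigenvalue equation by $F$ and integrate over $J^-$. There $V_b\ge0$ and $\|F\|_{L^2(J^-)}\le\ell\|F'\|_{L^2(J^-)}$. By the choice of $\ell$,
$$F(x_*)F'(x_*)\ge\tfrac34\|F'\|_{L^2(J^-)}^2-o(\mathsf D^2).$$
Now $F(x_*)^2\le\ell\|F'\|_{L^2(J^-)}^2$. Also, by (5.13), $F'=F'(x_*)+o(\mathsf D)$ in $L^2$ on a short fixed interval to the left of $x_*$. Thus $\|F'\|_{L^2(J^-)}\gtrsim\mathsf D$, and
$$F(x_*)F'(x_*)\ge\max\big(c\mathsf D^2,\ F(x_*)^2/(2\ell)\big).$$
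So $|F(x_*)|\approx|F'(x_*)|\approx\mathsf D$, and the zero of $F_*$ is within $2\ell$ of $x_*$. The abscissa of the vertex is more than $5\ell$ away from $x_*$. Consequently
$$|A|\approx\mathsf D,\qquad|A/r+\mu_kB|\approx\mathsf D\quad\text{in a fixed neighborhood of }\mathcal C. \tag{5.15}$$

*Step 4: coupling to a dipole.* Put $h=\iota(\theta_{J_0}F)$ and $w=\Lambda h$. By (5.13) and Lemma 2.2(iii), we have $\nabla\mathcal E_+\Lambda(h-h_*)(z)=O(\mathsf De^{-ck})$ for each $z\in\Omega_+$ close enough to $\mathcal C$, with $c$ independent of $z$. The derivative along $\mathbf a$ of the exterior main term in (5.12) is
$$\frac{kY^{-k}e_k}{\sin\vartheta_0}\Big[-\frac{A\,\mathbf a_r}{r^2}+\frac ky\Big(\frac Ar+\mu_kB\Big)(-\mathbf a_\vartheta+i\mathbf a_\varphi)\Big].$$
If $(\mathbf a_\vartheta,\mathbf a_\varphi)\ne0$, the second term in the bracket dominates for large $k$. Otherwise $\mathbf a_r\ne0$ and only the first term is present. In both cases, (5.15) shows that the bracket has modulus $\gtrsim\mathsf D$.

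Let $U$ be the exterior part of a neighborhood of $\mathcal C$ so small that $\log Y<\min(c/2,c_*|x_*|)$ in it. For a dipole at $z\in U$, (5.14) gives
$$|\langle g,w\rangle|=|\mathbf a\cdot\nabla\mathcal E_+w(z)|\gtrsim e^{-3c_*|x_*|k} \tag{5.16}$$
for all large $m$.

*Step 5: the power.* We use $w$ as a trial function, in the spirit of [16]. Lemma 2.3 gives $\|Pw\|_0\lesssim e^{-c_3k}$ and $\|w\|_{1/2}\lesssim k^2$. By (2.2), and (2.3) in mode $k$,
$$|\langle g,w\rangle|=|\langle u,(P-i\delta\Lambda_-)w\rangle|\lesssim(E_\delta/\delta)^{1/2}(e^{-c_3k}+\delta k^2).$$
Given a small $\delta$, take the least $m$ with $e^{-c_3k_m}\le\delta$. Since $k_m\le2Mk_{m-1}$, we have $k_m\le2Mc_3^{-1}|\log\delta|$. Then (5.16) gives
$$E_\delta\gtrsim|\log\delta|^{-4}\,\delta^{-1+12Mc_*|x_*|/c_3}.$$
The constants $M$, $c_*$ and $c_3$ do not depend on $x_*$. Choose $x_*$ with $12Mc_*|x_*|/c_3<1-\nu$, and set $U_\nu=U$. This proves Theorem 1.3(ii). ∎

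## 6. Proof of Theorem 1.4

We work in mode $0$, where Proposition 3.3 applies. Let $\mathcal Y$ be the space of axially symmetric $g\in H^{3/4}$ orthogonal to $\mathcal N$. By (3.3), the seminorms $E_\delta(g)^{1/2}$ are uniformly bounded on $\mathcal Y$.

**Lemma 6.1.** *There is $g\in\mathcal Y$ with $\liminf_{\delta\to0}E_\delta(g)>0$.*

*Proof.* The meridian has a crown $s_0$, for instance where $x$ is maximal. There $n_y=y\kappa_2$ has a simple zero. Choose $h(s)$ smooth away from $s_0$, with $h'=(n_y+i0)^{-1}$ near $s_0$. Then $Lh$ is smooth and vanishes near $s_0$. The function $h$ has a logarithmic singularity and a nonzero imaginary jump at $s_0$. Integration by parts gives
$$|\operatorname{Im}\langle Lh,h\rangle|=2\pi^2/|n_y'(s_0)|\ne0.$$

Put $w=\Lambda h$ and $g=Pw=\Lambda^{-1}(Lh+Rh)$. Then $g\in H^1$, $g\perp\mathcal N$, and $\operatorname{Im}\langle g,w\rangle=\operatorname{Im}\langle Lh,h\rangle\ne0$.

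Let $\Pi=\psi(\sqrt\delta\Lambda)$, where $\psi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. The Fourier coefficients of $w$ in $s$ are bounded. So its parts with frequency below and above $\delta^{-1/2}$ are $O(\delta^{-1/4})$ in $H^0$ and $O(\delta^{1/4})$ in $H^{-1}$, respectively. The symbol calculus gives $\|[P,\Pi]\|_{H^\sigma\to H^{-1/2}}\lesssim\delta^{3/4+\sigma/2}$ for $\sigma=0,-1$. Hence
$$\|[P,\Pi]w\|_{-1/2}+\delta\|\Pi w\|_{1/2}\lesssim\sqrt\delta.$$

Let $u$ solve (2.2). Then $\langle g,\Pi w\rangle=\langle u,\Pi g\rangle+O(\sqrt\delta\|u\|_{1/2})$. By (3.3), $\langle u,\Pi g\rangle=\langle u,g\rangle+o(1)$. Taking imaginary parts and using (2.3), we get
$$|\operatorname{Im}\langle g,w\rangle|\le E_\delta+C(E_\delta+\delta)^{1/2}+o(1),$$
which proves the lemma. ∎

*Proof of Theorem 1.4.* By (2.1), the traces $w_j=\mathcal S[\phi_j]|_\Gamma$ satisfy $Pw_j=4\rho_j\Lambda w_j$ and $\Lambda_-w_j=(1-2\rho_j)\Lambda w_j$. Here $\rho_1=1/2$, and $|\rho_j|<1/2$ for $j\ge2$. Expanding (2.2), we find for $g\in\mathcal Y$ that
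$$E_\delta(g)\approx\delta\sum_{j\ge2}\frac{|\langle g,w_j\rangle|^2}{\rho_j^2+\delta^2}.$$

For $z\in B$, take the mode-zero part of the datum of the source $\delta_z$, and let $g_z\in\mathcal Y$ be its component $g^\perp$ in (3.4). Then $|\langle g_z,w_j\rangle|=|\mathcal S[\phi_j](z)|$. Define
$$\mu(t)=\sum_{j\ge2,\ |\rho_j|\le t}\|\mathcal S[\phi_j]\|_{L^2(B)}^2,\qquad\mathcal I(\delta)=\int_BE_\delta(g_z)\,dz\approx\int\frac{\delta\,d\mu(t)}{t^2+\delta^2}.$$
Since $\mathcal I$ is bounded, $\mu(t)\lesssim t$.

The $g_z$ span a dense subspace of $\mathcal Y$, because $\mathcal E_+u=0$ in $B$ implies $u=0$. Suppose that $\mathcal I(\delta_i)\to0$ for some sequence $\delta_i\to0$. Then $E_{\delta_i}(g)\to0$ for every $g=\int_B\psi(z)g_z\,dz$ with $\psi\in L^2(B)$. By density and uniform boundedness, the same holds for every $g\in\mathcal Y$. This contradicts Lemma 6.1, so $\mathcal I(\delta)\gtrsim1$ for small $\delta$.

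Split the integral at $t=K\delta$ and use $\mu(t)\lesssim t$. This gives $1\lesssim\mu(K\delta)/\delta+1/K$. Taking $K$ large, we conclude that $\mu(t)\approx t$ for small $t$. Finally, Fukushima and Kang [10, Theorem 1.3] proved that $j|\rho_j|$ has a finite positive limit for smooth axially symmetric domains away from the axis. The theorem follows. ∎

## Appendix A. Proof of Proposition 5.3

We work in mode $k$. Since (3.2) is locally uniform in the domain, $\dim\mathcal N$ is upper semicontinuous. This proves openness.

Among the perturbations supported in $O$ that lie in a given neighborhood, choose one that minimizes $\dim\mathcal N$. The dimension is then constant under further small perturbations supported in $O$. Suppose that it is positive, and take $0\ne u=Ue_k\in\mathcal N$ with $U$ real. Write $\Lambda_\pm u=Ze_k$, where $Z$ is also real.

Displace $\Gamma$ by $t\psi n$, with $\psi\in C_c^\infty(O)$ real. Let $\Pi$ be the orthogonal projection onto $\mathcal N$. By (3.2) and compactness, for small $t$,
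$$\|w\|_\sigma\lesssim\|P_tw\|_{\sigma+1}+\|\Pi w\|_0. \tag{A.1}$$
Hence there is a unique $u_t\in\ker P_t$ with $\Pi u_t=u$. Moreover, $(u_t-u)/t$ converges in $C^\infty$ to the solution $\dot u=\dot Ue_k$ of $P\dot u=-\dot Pu$, $\Pi\dot u=0$.

Differentiating the Dirichlet problems gives Hadamard's formula (compare [13]),
$$\dot\Lambda_\pm=\pm(\Lambda_\pm\psi\Lambda_\pm+\operatorname{div}_\Gamma\psi\nabla_\Gamma)-(\kappa_1+\kappa_2)\psi\Lambda_\pm .$$
Therefore
$$P\dot u=-2\Lambda(\psi Ze_k)-2\operatorname{div}_\Gamma(\psi\nabla_\Gamma u). \tag{A.2}$$
Pairing with $u$ and varying $\psi$, we obtain
$$|\Lambda_-u|^2=|\nabla_\Gamma u|^2\quad\text{on }O. \tag{A.3}$$

If $Z$ vanished on $O$, then $\mathcal E_-u$ would be constant by (A.3) and unique continuation. This would give $\Lambda_+u=0$, and so $u=0$. Thus $Z\ne0$ on some arc $O'\subset O$.

The identity (A.3) also holds for $u_t$ on the perturbed surface. Its derivative at $t=0$ expresses $(Z\Lambda_--U'\partial_s-k^2y^{-2}U)\dot u$ as an operator of order one applied to $\psi$. The symbol $Z|\xi|-iU'\xi$ is elliptic on $O'$. For an arc $O''\Subset O'$, it follows that
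$$\|\dot U\|_{H^1(O'')}\lesssim\|\psi\|_1+\|\dot u\|_{-1}.$$

The right side of (A.2) is an operator of order one in $\psi$. Its symbol $-2(Z|\xi|+iU'\xi)$ is also elliptic on $O'$. Since $P$ has order zero, for $\psi$ supported in a fixed smaller arc we get
$$\|\psi\|_2\lesssim\|\dot U\|_{H^1(O'')}+\|\dot u\|_{-1}+\|\psi\|_1\lesssim\|\psi\|_1+\|\dot u\|_{-1}.$$

By (A.1) and (A.2), the linear map $\psi\mapsto\dot u$ is bounded from $H^2$ to $H^0$. So the right side is a compact seminorm with respect to $\|\psi\|_2$. Such an inequality cannot hold on an infinite dimensional space. Hence $\mathcal N=0$. ∎
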